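\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Short proofs for autocatalytic CRNs]{Short proofs of product form and condensation in autocatalytic CRNs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J28, 60K35, 82C20, 92C42}
\keywords{Reaction networks, product-form stationary distributions, reversibility, inclusion process, condensation}

\begin{abstract}
Hoessly and Mazza showed that autocatalytic reaction networks (CRNs) of any deficiency are reversible as Markov chains and have explicit product-form stationary distributions. We prove this by one identity: written in terms of the molecules that a transition leaves untouched, the probability flux is symmetric in the two species involved. The recursion behind the identity also gives a single inequality from which their condensation results for these networks follow. For molecularity three or more we obtain complete condensation with no further assumption on the rates, and with the exact order of the error.
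\end{abstract}

\maketitle

\section{Introduction}

A reaction network (CRN) with few molecules is usually modeled by a continuous-time Markov chain on the vectors of molecule counts. Its long-term behavior is governed by stationary distributions, and these can rarely be written down. The best known exception is the class of complex balanced networks, whose stationary distributions are products of Poisson weights \cite{ACK}. All such networks are weakly reversible.

Hoessly and Mazza \cite{HM} found a product form for a class of mass-preserving networks that they call autocatalytic. These need not be weakly reversible and may have any deficiency. Their proof solves a balance equation for each pair of species and then adjusts the solutions until they fit together. Hoessly \cite{H} developed this into a general gluing theorem. Closely related product forms were known for particle systems \cite{GRV,CG} and, earlier, for the reversible migration processes of Kingman \cite{Kingman} and Kelly \cite[\S 6.1]{Kelly}. In fact an autocatalytic CRN is such a migration process once reactions with the same net effect are added up. The detailed balance check for these processes is the shortest earlier route to the theorem that we know.

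Our proof also rests on detailed balance, but it has no equation to solve and no two sides to compare. We label a transition by the vector $y$ of molecules that stay as they are, a device familiar from queueing networks with batch movements (see e.g.\ \cite{HT}). One use of the recursion for the product-form functions then shows that the flux from $y+e_i$ to $y+e_j$ is symmetric in $i$ and $j$. This removes the pairwise solutions, the gluing and the boundary cases of the CRN proofs. Compared with the check for migration processes the saving is modest, and we claim no new principle there. Remark \ref{compare} gives the details.

The longer arguments in \cite{HM} concern condensation, the accumulation of the molecules in one species as their total number $N$ grows. They use asymptotics of the Gamma function in the bimolecular case. For higher molecularity they use two technical lemmas and an induction on the number of species. We replace all of this by one inequality for merging two piles of molecules, read off from the same recursion. The conclusions are also stronger. If one species dominates, the number of molecules outside it has an exponential tail, uniformly in $N$. If the highest molecularity is $n^*\ge3$, the probability that two or more species are present is of order $N^{-(n^*-2)}$ for every autocatalytic CRN.

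Sections \ref{s.crn} and \ref{s.auto} contain only definitions and examples. The main theorem is proved in \S\ref{s.prod} and condensation in \S\ref{s.cond}. No result of the works cited above is used in the proofs.

\section{Reaction networks}\label{s.crn}

\subsection{Stochastic model}
A \textbf{reaction network} on the species $S_1,\dots,S_n$ is a finite set of reactions $\nu\to\nu'$ with rate constants $\kappa_{\nu\to\nu'}>0$. Here $\nu,\nu'\in\Z_{\ge0}^n$, and $\nu$ is also written $\sum_i\nu_iS_i$. The \textbf{molecularity} of $\nu\to\nu'$ is $|\nu|=\sum_i\nu_i$. We write $e_i$ for the $i$th unit vector and
\[
(m)_k=m(m-1)\cdots(m-k+1),\qquad (m)_0=1 .
\]
Under \textbf{stochastic mass-action kinetics}, the reaction $\nu\to\nu'$ moves the state $x\in\Z_{\ge0}^n$ to $x+\nu'-\nu$ at rate
\begin{equation}\label{massaction}
\kappa_{\nu\to\nu'}\prod_{i=1}^n(x_i)_{\nu_i}.
\end{equation}
This product vanishes whenever a reactant is lacking. The sum of the rates of all reactions leading from $x$ to $x'$ is denoted by $q(x,x')$.

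\subsection{Stationary distributions and reversibility}
An \textbf{irreducible component} is a closed communicating class $\Gamma$ of the chain. If $\Gamma$ is finite, it carries exactly one stationary distribution. The chain is \textbf{reversible} with respect to a distribution $\pi$ on $\Gamma$ if the flux $\pi(x)q(x,x')$ is symmetric in $x$ and $x'$. Summing over $x'$ shows that $\pi$ is then stationary. In the CRN literature this symmetry is called reaction vector balance.

\section{Autocatalytic CRNs}\label{s.auto}

\subsection{Notation and definition}
Let $n\ge2$. For $i\ne j$ and $k\ge1$, let $\alpha_{i,j}^k$ be the rate constant of
\begin{equation}\label{reaction}
S_i+(k-1)S_j\to kS_j ,
\end{equation}
with $\alpha_{i,j}^k=0$ if this reaction is absent. In this notation \cite[Definition 3.1]{HM} reads as follows.

\begin{definition}\label{auto}
A CRN is \textbf{autocatalytic} if:
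\begin{enumerate}
\item It has no reactions other than those in \eqref{reaction}.
\item If $\alpha_{i,j}^k>0$ for some $k$, then $\alpha_{i,j}^1>0$ and $\alpha_{j,i}^1>0$.
\item The monomolecular reactions connect all the species.
\item There are numbers $\beta_j^k\ge0$, with $\beta_j^1=1$, such that $\alpha_{i,j}^k=\alpha_{i,j}^1\beta_j^k$ for all $i\neq j$ and all $k$.
\item There is $\lambda\in\R_{>0}^n$ with $\lambda_i\alpha_{i,j}^1=\lambda_j\alpha_{j,i}^1$ for all $i\ne j$.
\end{enumerate}
\end{definition}

Let $n_j$ be the largest $k$ with $\beta_j^k>0$. The \textbf{catalytic factor} of $S_j$ is the polynomial
\[
b_j(m)=\sum_{k=1}^{n_j}\beta_j^k\,(m)_{k-1},
\]
which is at least $1$ on $\Z_{\ge0}$.

\subsection{Examples}\label{s.ex}
For a monomolecular network, $b_j=1$. In the inclusion process \cite{GRV}, a particle moves from $i$ to $j$ at rate $p_{ij}x_i(\gamma+x_j)$, where $\gamma>0$. If $p$ is irreducible and reversible, this is an autocatalytic CRN with $b_j(m)=1+m/\gamma$. The network
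\begin{equation}\label{example}
S_1\rightleftharpoons S_2,\qquad 2S_1+S_2\to3S_1
\end{equation}
is autocatalytic for all rate constants, with $b_1(m)=1+\beta_1^3m(m-1)$ and $b_2=1$.

\section{Product-form stationary distributions}\label{s.prod}

The following is \cite[Theorem 4.1]{HM}.

\begin{theorem}\label{main}
The irreducible components of an autocatalytic CRN are the sets $\Gamma_N=\{x\in\Z_{\ge0}^n:|x|=N\}$. On $\Gamma_N$ the chain is reversible, with stationary distribution
\[
\pi_N(x)=\frac{F(x)}{Z_N},\qquad F(x)=\prod_{i=1}^nf_i(x_i),\qquad
f_i(m)=\frac{\lambda_i^m}{m!}\prod_{l=0}^{m-1}b_i(l),
\]
where $Z_N=\sum_{x\in\Gamma_N}F(x)$.
\end{theorem}

\begin{proof}
Every reaction preserves $|x|$. By (2) and (3), monomolecular reactions can convert any one molecule into any species. Hence the $\Gamma_N$ are the irreducible components.

Every transition has the form $y+e_i\to y+e_j$ with $y\in\Z_{\ge0}^n$ and $i\ne j$. By \eqref{massaction} and (4) its rate is $(y_i+1)\,\alpha_{i,j}^1\,b_j(y_j)$. Since
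\begin{equation}\label{rec}
(m+1)f_i(m+1)=\lambda_i\,b_i(m)\,f_i(m),
\end{equation}
we have
\begin{equation}\label{flux}
F(y+e_i)\,q(y+e_i,y+e_j)=\lambda_i\alpha_{i,j}^1\;b_i(y_i)\,b_j(y_j)\;F(y).
\end{equation}
By (5) this is symmetric in $i$ and $j$, which is reversibility.
\end{proof}

\begin{remark}\label{compare}
The earlier proofs contain the following steps that are absent here.
\begin{enumerate}
\item In \cite{HM} the master equation is split according to pairs of species, and boundary states are treated separately. Each part is solved by functions that depend on the pair, and these are rescaled by constants that also depend on the pair. One then checks that the rescaled functions agree. In \cite{H} two-species solutions are assembled by a theorem on unions of networks.
\item In \cite[Theorem 2.1]{GRV} and \cite[Theorem 2.1]{CG} the generator is integrated against test functions. This calls for a change of variables, a two-site recursion and a check of boundary terms. These results are stated for normalizable one-site weights, which excludes molecularity three or more, although the calculation carries over to $\Gamma_N$.
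\item For migration processes \cite[\S 6.1]{Kelly} one substitutes the product form into both sides of the detailed balance equation between $x$ and $x-e_i+e_j$. The sides are matched by applying the recursion downwards at $i$ and upwards at $j$. Identity \eqref{flux} is a symmetric form of this check, in which one side is evaluated and the recursion is applied at one site.
\end{enumerate}
\end{remark}

\begin{remark}
The mean field scaling with volume $V$ replaces $\alpha_{i,j}^k$ by $V^{1-k}\alpha_{i,j}^k$. This preserves Definition \ref{auto}, with $V^{1-k}\beta_j^k$ in place of $\beta_j^k$. So Theorem \ref{main} includes \cite[Theorem 4.7]{HM}.
\end{remark}

\section{Application: Condensation}\label{s.cond}

Fix an autocatalytic CRN with highest molecularity $n^*=\max_in_i\ge2$, and let $X=(X_1,\dots,X_n)$ have law $\pi_N$. The strongest and the weakest notions of condensation in \cite[Definition 5.1]{HM} are, as $N\to\infty$,
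\begin{enumerate}
\item[(C1)] $\pi_N(\max_iX_i=N)\to1$;
\item[(C3)] $\pi_N(\max_iX_i\ge\delta N)\to1$ for every $\delta\in(0,1)$.
\end{enumerate}
Below, $C$ denotes a constant that depends only on the network and may change from line to line.

\subsection{Merging two piles}
Put $d=n^*-2$ and $a_i=\lambda_i\beta_i^{n^*}$, so that $a_i=0$ when $n_i<n^*$. By \eqref{rec},
\begin{equation}\label{ratio}
r_i(m):=\frac{f_i(m)}{f_i(m-1)}=\frac{\lambda_ib_i(m-1)}{m}=(a_i+o(1))\,m^d\qquad(m\to\infty).
\end{equation}
Choose an index $*$ for which the polynomial $\lambda_*b_*$ is at least as large as every $\lambda_ib_i$ at all large arguments. Then $a_*=\max_ia_i>0$. Moreover $f_i/f_*$ is eventually nonincreasing, so
\begin{equation}\label{dom}
f_i\le Cf_*\qquad\text{for all }i.
\end{equation}

\begin{lemma}\label{merge}
There is $\theta\in(0,1)$ such that
\[
f_i(s)\,f_*(t)\le\frac{C\,\theta^s}{(t+1)^d}\,f_*(s+t)\qquad(s\ge1,\ t\ge0)
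\]
in each of the following cases: {\rm(a)} $a_i<a_*$; {\rm(b)} $d\ge1$ and $s\le t$.
\end{lemma}

\begin{proof}
We have
\[
\frac{f_i(s)f_*(t)}{f_*(s+t)}=\prod_{m=1}^s\frac{r_i(m)}{r_*(t+m)},\qquad
\frac{r_i(m)}{r_*(t+m)}=\Big(\frac{a_i}{a_*}+o(1)\Big)\Big(\frac{m}{t+m}\Big)^d,
\]
where by \eqref{ratio} the $o(1)$ tends to zero as $m\to\infty$, uniformly in $t\ge0$. In case (a) we have $a_i/a_*<1$. In case (b) we have $m\le t$, so $(m/(t+m))^d\le1/2$. In both cases all factors beyond some fixed index $m_0\ge1$ are at most some fixed $\theta<1$. Each factor with $m\le m_0$ is at most $C(t+1)^{-d}$, because $r_*(l)/l^d$ is bounded away from zero for $l\geq1$. There are between $1$ and $m_0$ such factors, and the claim follows.
\end{proof}

\subsection{Condensation in autocatalytic CRNs}
Case (a) of the lemma gives \cite[Corollary 5.10]{HM}, with a tail bound that is uniform in $N$.

\begin{theorem}\label{weak}
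Let $n^*\ge2$, and suppose that only one species, necessarily $S_*$, attains $\max_ia_i$. Then there is $\rho\in(0,1)$ such that
\[
\pi_N(X_*\le N-K)\le C\rho^K\qquad\text{for all }N\text{ and all }K\ge0 .
\]
In particular {\rm(C3)} holds, and $X_*/N\to1$ almost surely under any coupling of the laws $\pi_N$.
\end{theorem}

\begin{proof}
Given $x\in\Gamma_N$, merge the nonempty piles $x_i$, $i\ne*$, into the pile $x_*$ one after another. Lemma \ref{merge}(a) gives
\[
F(x)\le C\theta^{N-x_*}f_*(N)\le C\theta^{N-x_*}Z_N .
\]
At most $(s+1)^n$ states have $x_*=N-s$. The probability in question is therefore at most $C\sum_{s\ge K}(s+1)^n\theta^s$, and any fixed $\rho\in(\theta,1)$ will do. For the last assertion take $K=\varepsilon N$ with $\varepsilon>0$ and apply the Borel--Cantelli lemma.
\end{proof}

Case (b) gives complete condensation. The last assertion of the next theorem is \cite[Theorem 5.12]{HM}.

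\begin{theorem}\label{strong}
Let $n^*\ge3$. Then for every $j$,
\begin{equation}\label{pure}
\pi_N(X_j=N)=\big(1+O(N^{-d})\big)\,\frac{f_j(N)}{f_1(N)+\dots+f_n(N)} ,
\end{equation}
and so {\rm(C1)} holds. If moreover $f_1=\dots=f_k$ and $a_i<a_1$ for all $i>k$, then $\pi_N(X_j=N)\to1/k$ for each $j\le k$.
\end{theorem}

\begin{proof}
Let $x\in\Gamma_N$ have at least two nonzero coordinates, and let $x_j\ge N/n$ be a largest one. Replace $f_j(x_j)$ by $Cf_*(x_j)$ using \eqref{dom}, and merge the other nonempty piles into this one. The receiving pile is never the smaller one, so Lemma \ref{merge}(b) applies at each step. As there is at least one step,
\[
F(x)\le CN^{-d}f_*(N)\prod_{i\ne j}\theta^{x_i}.
\]
Sum over $j$, and over all $x_i\ge0$ with $i\neq j$. The geometric series converge, so these states have total weight $O(N^{-d})f_*(N)$. The remaining states are the $Ne_i$, with weights $f_i(N)$. This proves \eqref{pure}, and adding \eqref{pure} over $j$ gives (C1).

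Under the additional assumption, $r_i(m)/r_1(m)\to a_i/a_1<1$ for $i>k$. Hence $f_i(N)/f_1(N)\to0$, and \eqref{pure} tends to $1/k$ for $j\le k$.
\end{proof}

\begin{remark}
The order $N^{-d}$ is exact. For $i\ne*$ the state $(N-1)e_*+e_i$ has weight $\lambda_if_*(N)/r_*(N)$, while $Z_N\le Cf_*(N)$ by \eqref{dom} and the proof above. In the network \eqref{example}, for instance, $S_2$ is present with probability of order $1/N$.
\end{remark}

\begin{remark}
The idea of merging piles one at a time comes from the proof of \cite[Theorem 5.8]{HM}, where a merging inequality is a hypothesis. That theorem treats general positive weights $\mu_i^mw_i(m)$ with $\eta=\max_{i\ne*}\mu_i/\mu_*<1$. It assumes that for each $\varepsilon>0$,
\[
w_i(s)w_*(t)\le c_\varepsilon e^{\varepsilon(s+t)}w_*(s+t)
\]
when $s+t$ is large, and hence for all $s,t$ after enlarging $c_\varepsilon$. Merging as in Theorem \ref{weak} then gives
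\[
\pi_N\big(X_*\le(1-\delta)N\big)\le c_\varepsilon^{\,n-1}(N+1)^n\big(e^{\varepsilon n}\eta^\delta\big)^N .
\]
This is summable in $N$ for small $\varepsilon$, which yields (C3) and the strong law in that setting too.
\end{remark}

\begin{remark}
Singling out a largest pile and dominating the others by a summable weight is the method of Ferrari, Landim and Sisko \cite{FLS}. For $n^*=2$, the tightness of $N-X_*$ in Theorem \ref{weak} is essentially contained in \cite[\S 3]{GRV}. It is classical that a convolution of factorially growing sequences is dominated by its extreme terms; see \cite{Bender,Borinsky}, and \cite[Lemma 4.1]{LLX} for a recent version stated through ratios of consecutive terms. The advantage of Lemma \ref{merge} is that it covers both regimes at once. Its bound is geometric in $s$, so the sum over any number of species factorizes.
\end{remark}

\end{document}
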